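# Exact adaptation rates for location-scale mixture priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the location-scale mixture priors with Gaussian weights of de Jonge and van Zanten. We construct a kernel for which the posterior in nonparametric regression contracts at the minimax rate, without a logarithmic factor, for every Hölder smoothness simultaneously. We prove that this is impossible if the kernel is smooth near the origin or the bandwidth is bounded. For kernels with a regular Fourier transform we determine the exact loss. For the Gaussian kernel with an inverse gamma bandwidth the rate is $(n/\log n)^{-\alpha/(2\alpha+d)}$, and no other hyperprior does better.

## 1. Introduction

Mixtures of translates of one rescaled kernel give simple priors on functions. De Jonge and van Zanten [1] considered the case where the centres form a grid of random size, the bandwidth is random and the weights are independent Gaussian variables. For analytic kernels they proved that the posterior adapts to the smoothness $\alpha$ of a function of $d$ variables, at best at the rate $(n/\log^{1+d}n)^{-\alpha/(2\alpha+d)}$. For kernels of finite smoothness their bound misses the minimax rate $n^{-\alpha/(2\alpha+d)}$ by a power of $n$. Other mixture priors for regression are treated in [2, 3].

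More is known for rescaled Gaussian processes, which were introduced as adaptive priors in [4]. For heat kernel processes with a specially tuned hyperprior, Castillo, Kerkyacharian and Picard [5] obtained the rate $(n/\log n)^{-\alpha/(2\alpha+d)}$ and a matching lower bound. Rescaled Matérn processes attain the minimax rate up to the smoothness of the process [6, 7]. Gao and Zhou [8] achieved exact adaptation with block priors on series coefficients.

We ask whether the prior of [1], which has one bandwidth and identically distributed weights, can attain the minimax rate exactly for all $\alpha>0$. It can, for every design, with a suitably constructed kernel. We also show that any such construction needs both a kernel that is not smooth near the origin and arbitrarily large bandwidths.

For conventional kernels we find the rate $(n/\kappa_n)^{-\alpha/(2\alpha+d)}$, where $\kappa_n$ is an explicit functional of the Fourier transform. It is bounded for Bessel kernels, is of order $\log n$ for the Gaussian kernel, and can tend to infinity arbitrarily slowly. Our lower bounds hold for every hyperprior.

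Several ideas come from earlier work. Approximation by deconvolution and the exponent $1+d/2$ for the Gaussian bandwidth appear in [5]. That the marginal likelihood itself removes undersmoothing hyperparameters is central to Rousseau and Szabó [9]. Our lower bounds start from Castillo's comparison of prior masses [10].

Section 2 states the results. The upper bounds are proved in Section 3 and the lower bounds in Section 4.

### 1.1. Notation

- $\mathcal X=[a,b]^d$ with $0<a<b<1$, and $\eta=\min(a,1-b)/2$.
- $C^\alpha$ is the Hölder space on $\mathcal X$, $C^\alpha_1$ is its unit ball, and $\|\cdot\|_{\mathcal X}$ is the supremum norm on $\mathcal X$.
- $\hat f(\xi)=\int f(x)e^{-i\xi\cdot x}dx$, $p_\sigma=\sigma^{-d}p(\cdot/\sigma)$ and $e_l(x)=e^{2\pi il\cdot x}$.
- $G_\nu$ is the Bessel kernel, with $\hat G_\nu(\xi)=(1+|\xi|^2)^{-\nu/2}$.
- $c,C$ are positive constants that may change from line to line. A quantity is *negligible* if it is $O(n^{-k})$ for every $k$.

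## 2. Main results

### 2.1. Adaptation at the minimax rate

As in [1], a *kernel* is a Lipschitz function $p$ on $\mathbb R^d$ with integral 1 and finite absolute moments of all orders. The prior $\Pi$ is the law of
$$W(x)=\sum_{k\in\{1,\dots,M\}^d}Z_kM^{-d/2}p_\Sigma(x-k/M),$$
where the $Z_k$ are independent standard normal variables, independent of $(M,\Sigma)$. Except in the lower bounds, $M$ and $\Sigma$ are independent.

In *regression* we observe $Y_i=w_0(x_i)+\tau_0\xi_i$, $i\le n$, with fixed $x_i\in\mathcal X$ and independent standard normal $\xi_i$. The prior on $\tau$ has a density bounded away from zero on a compact subinterval of $(0,\infty)$ containing $\tau_0$, and $\|\cdot\|_n$ is the empirical $L^2$-norm. In the *white noise model* we observe $dY=w_0\,dx+n^{-1/2}dB$ on $\mathcal X$. There $\tau=\tau_0=1$ and $\|\cdot\|_n$ is the $L^2(\mathcal X)$-norm.

The posterior *contracts at the rate $\varepsilon_n$ over $C^\alpha$* if for each bounded subset of $C^\alpha$ there is an $L$ such that, uniformly over $w_0$ in that set,
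$$\mathbb E\,\Pi\big(\|w-w_0\|_n+|\tau-\tau_0|>L\varepsilon_n\mid Y\big)\to0 .$$

**Theorem 2.1.** *For every $\gamma>0$ there is a compactly supported Lipschitz probability density $p\in C^\gamma(\mathbb R^d)$ with the following property. If $e^{-Cm^d}\le\mathbb P(M=m)\le e^{-cm^d}$ and $\Sigma^d$ is inverse gamma, then for every $\alpha>0$ the posterior contracts at the rate $n^{-\alpha/(2\alpha+d)}$ over $C^\alpha$. This holds in regression with any design and in the white noise model.*

The kernel has components of different smoothness at different distances from the origin. A large bandwidth selects one of them, and a suitable grid size neutralizes those closer to the origin. It is not meant for practical use, but the next theorem shows that some such device is needed.

**Theorem 2.2.** *Let $p$ be any kernel and let $(M,\Sigma)$ have any joint law. Suppose that $\Sigma$ is bounded, or that $p$ is $C^\infty$ in a neighbourhood of $0$. Then in the white noise model there is an $\alpha>0$ such that, for every $L$,*
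$$\liminf_{n}\inf_{w_0\in C_1^\alpha}\mathbb E\,\Pi\big(\|w-w_0\|_n\le Ln^{-\alpha/(2\alpha+d)}\mid Y\big)=0 .$$

### 2.2. Sharp rates for regular kernels

**Definition 2.3.** A kernel is *regular of order* $\nu\in(d,\infty]$ if $|\hat p(\xi)|\asymp\psi(|\xi|)$, where
$$\psi(u)=\exp\Big(-\int_0^uh(t)\,\frac{dt}t\Big)$$
and $h\ge0$ is nondecreasing with limit $\nu$. We define $U_n$ by $\psi(U_n)=n^{-1/2}$ and put
$$\kappa_n=2\int_0^1h(U_nt)\,t^{d-1}dt .$$

By Fubini's theorem, $\kappa_n$ is the average of $\log(n\psi(|u|)^2)$ over the ball $|u|\le U_n$. It is nondecreasing and at most $\log n$. It is bounded exactly when $\nu<\infty$.

We now use the hyperpriors that [1] uses for analytic kernels. With $g$ the density of $\Sigma$, we assume for some $s>1$, $r\ge0$ and all small $\sigma$ that
$$\mathbb P(M=m)\ge cm^{-s},\qquad e^{-C\sigma^{-d}\log^r(1/\sigma)}\le g(\sigma)\le e^{-c\sigma^{-d}\log^r(1/\sigma)}.\tag{2.1}$$
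A design is *spread* if it meets at least $cn$ cubes of a grid of mesh $n^{-1/d}$. Regular grids are spread, and so almost surely are samples from a density.

**Theorem 2.4.** *Let $p$ be regular of order $\nu$, and put $\varepsilon_n=(n/\kappa_n)^{-\alpha/(2\alpha+d)}$.*

*(i) Suppose that (2.1) holds with $\log^rn\lesssim U_n^d\kappa_n$, and that $0<\alpha<\nu-d/2$. Then the posterior contracts at the rate $\varepsilon_n$ over $C^\alpha$, in regression with a spread design and in the white noise model.*

*(ii) If $\nu=\infty$, then for every $\alpha>0$ there is an $L>0$ such that, in the white noise model and for every law of $(M,\Sigma)$,*
$$\liminf_n\inf_{w_0\in C_1^\alpha}\mathbb E\,\Pi\big(\|w-w_0\|_n\le L\varepsilon_n\mid Y\big)=0 .$$

**Corollary 2.5.** *In the settings of Theorem 2.4(i), let $\Sigma^d$ be inverse gamma and $\mathbb P(M=m)\ge cm^{-s}$.*

*(a) The Gaussian kernel gives the rate $(n/\log n)^{-\alpha/(2\alpha+d)}$ for all $\alpha>0$.*

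*(b) The kernel $G_\nu$, $\nu>d+1$, gives the rate $n^{-\alpha/(2\alpha+d)}$ for $\alpha<\nu-d/2$.*

*(c) For any $\omega_n\to\infty$, some $C^\infty$ probability density gives the rate $\omega_nn^{-\alpha/(2\alpha+d)}$ for all $\alpha>0$.*

*Proof.* Here $r=0$. In (a), $h(u)=u^2$ and $\kappa_n=2\log n/(d+2)$. In (b), $h\le\nu$. For (c) take $\hat p(\xi)=\prod_k(1+|\xi|^2/b_k^2)^{-1}$ with $b_{k+1}\ge2b_k$. This defines a smooth density with all moments, and
$$h(u)=\sum_k\frac{2u^2}{b_k^2+u^2}\le2\#\{k:b_k\le u\}+C .$$
Since $U_n\le n$ eventually, $\kappa_n$ grows as slowly as we wish if $b_k$ grows fast enough. ∎

In case (a), the logarithm in [1, Corollary 2.4] has exponent $(1+d)(4\alpha+d)/(4\alpha+2d)$. Ours is $\alpha/(2\alpha+d)$.

### 2.3. Density estimation and classification

Our log-free rates are proved only for Gaussian observations, and our lower bounds only for white noise. For other models we sharpen the general theorem of [1] in its original form.

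**Theorem 2.6.** *Let $p$ be regular with $\psi(u)=e^{-cu^\theta}$, $\theta>0$. Assume (2.1) and let $w_0\in C^\alpha$. Put $\rho=\max(1,r-d/\theta)$ and, for $L$ sufficiently large,*
$$\varepsilon_n=L(n/\log^\rho n)^{-\alpha/(2\alpha+d)},\qquad\bar\varepsilon_n=\varepsilon_n(\log n)^{(1+d/\theta-r)_+/2}.$$
*For every $C>1$ there are measurable sets $B_n\subset C([0,1]^d)$ such that, for large $n$,*
$$\log N(\bar\varepsilon_n,B_n,\|\cdot\|_\infty)\lesssim n\bar\varepsilon_n^2,\quad\mathbb P(W\notin B_n)\le e^{-Cn\varepsilon_n^2},\quad\mathbb P(\|W-w_0\|_{\mathcal X}\le\varepsilon_n)\ge e^{-n\varepsilon_n^2}.$$

For the Gaussian kernel this improves [1, Theorem 2.2] for every $r$. With $r=1+d/2$, the arguments of [1, Section 2.2] give the rate $(n/\log n)^{-\alpha/(2\alpha+d)}$ in density estimation, classification and regression with any design.

## 3. Proofs of the upper bounds

### 3.1. Properties of $W^{m,\sigma}$

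Write $W^{m,\sigma}$ for $W$ given $(M,\Sigma)=(m,\sigma)$. Let $Q=\sum_i\delta_{x_i}$ in regression and $Q=n\,dx$ on $\mathcal X$ in white noise, so that $\|\cdot\|_Q=\sqrt n\|\cdot\|_n$. In regression we regard functions as vectors in $\mathbb R^n$. Let $K$ be the covariance operator of $W^{m,\sigma}$ for the norm $\|\cdot\|_Q$, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$.

We identify a trigonometric polynomial $v$ with frequencies in $\mathcal L=\mathbb Z^d\cap(-m/2,m/2]^d$ with the weight vector $(m^{-d/2}v(k/m))_k$. This identification is an isometry for $\|v\|_2=\|v\|_{L^2([0,1]^d)}$. The corresponding mixture is
$$Av=m^{-d}\sum_{k\in\{1,\dots,m\}^d}v(k/m)\,p_\sigma(\cdot-k/m).$$
For the functions $f$ used below, Poisson summation gives
$$m^{-d}\sum_{k\in\mathbb Z^d}v(k/m)f(\cdot-k/m)=\sum_{k\in\mathbb Z^d}f*(e_{mk}v).\tag{3.1}$$
If $f$ is supported in $[-\eta,\eta]^d$, only $k\in\{1,\dots,m\}^d$ contribute to the left side on $\mathcal X$. If $f=p_\sigma$ with $\sigma\le n^{-c}$, the other $k$ contribute a negligible multiple of $\|v\|_2$. This is because a kernel decays faster than every power.

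**Lemma 3.1.** *Let $\Gamma=\sum_{l\in\mathcal L}\log(1+n\|Ae_l\|_{\mathcal X}^2)$. For real $v$,*
$$\mathbb P\big(\|W^{m,\sigma}-Av\|_Q^2\le\Gamma+2\big)\ge\tfrac12e^{-(\Gamma+\|v\|_2^2)/2}.$$

*Proof.* By Hadamard's inequality, $\mathbb Ee^{-\|W^{m,\sigma}\|_Q^2/2}=\det(I+A^*A)^{-1/2}\ge e^{-\Gamma/2}$. The left side is at most $\mathbb P(\|W^{m,\sigma}\|_Q^2\le\Gamma+2)+e^{-\Gamma/2-1}$, which settles the case $v=0$. In general use the inequality $\mathbb P(Z-z\in S)\ge e^{-|z|^2/2}\mathbb P(Z\in S)$ for symmetric sets $S$. ∎

We extend $w_0$ to a 1-periodic function of comparable Hölder norm. Smooth dyadic cutoffs of its Fourier series give polynomials $w^{(i)}$ with frequencies $|l|\le2^i$ such that
$$\|w^{(i)}\|_\infty\lesssim2^{-i\alpha},\qquad w_N:=\sum_{2^i\le N}w^{(i)},\qquad\|w_0-w_N\|_\infty\lesssim N^{-\alpha}.$$

The next lemma replaces the usual entropy condition.

**Lemma 3.2.** *Let $D=n\varepsilon_n^2$ satisfy $n^c\le D=o(n)$. The posterior contracts at the rate $\varepsilon_n$ over $C^\alpha$ if the following two conditions hold.*

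*(i) $\mathbb P(\|W-w_0\|_Q^2\le CD)\ge e^{-CD}$, uniformly over bounded sets of $w_0$.*

*(ii) For every $C'$ there are $c'>0$ and sets $H_n\subset\mathbb N\times[c'D^{-1/d},\infty)$ with $\mathbb P((M,\Sigma)\notin H_n)\le e^{-C'D}$, and for every $T$ there is a $B\ge2$ such that on $H_n$, for large $n$,*
$$\lambda_{\lceil D\rceil}\le T\quad\Longrightarrow\quad\sum_{j>BD}\lambda_j\le BD .\tag{3.2}$$

*Proof.* By (i) and the standard evidence bound [11, Lemma 10], the integrated likelihood ratio exceeds $e^{-C_1D}$ with probability tending to one. Put $C'=C_1+1$. It suffices to find a test with vanishing level whose type II error, integrated against the prior over the alternative, is $O(e^{-C'D})$. We may discard the complement of $H_n$.

On $H_n$ the covariance functions have an $n^{-3}$-net in the supremum norm with $n^{O(1)}$ elements. Indeed, they are Lipschitz in $\sigma$ with constant $n^{O(1)}$, lie within $n^{O(1)}/m$ of their limits as $m\to\infty$, and are $O(\sigma^{-2d})$. Passing to the nearest net element changes $K$ by at most $n^{-2}$, both in operator norm and in trace.

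Call a net element *rich* if $\lambda_{\lceil D\rceil}>T$. For a rich element let $V$ be spanned by the first $k=\lceil D\rceil$ eigenvectors. For the others let $V$ be spanned by $w_0$ and the first $\lceil BD\rceil$ eigenvectors, and put $k=\lceil BD\rceil+1$. With $\bar\tau$ the largest value of $\tau$, reject if $\|P_V(Y-w_0)\|_Q>2\bar\tau\sqrt k$ for some net element. The level is at most $n^{O(1)}e^{-D/2}$.

Suppose the element nearest to $(m,\sigma)$ is rich. Marginally, $P_VY$ is Gaussian with covariance at least $(T-1)I$. Bounding its density shows that we accept with probability at most $(4e\bar\tau^2/(T-1))^{k/2}$. This is at most $e^{-C'D}$ for large $T$.

Otherwise the covariance of $(I-P_V)W^{m,\sigma}$ has trace at most $BD+1$ and norm at most $T+1$. By Gaussian concentration, $\|(I-P_V)w\|_Q\le L_1\sqrt D$ outside a set of prior mass $e^{-C'D}$. If also $\|w-w_0\|_Q>L\sqrt D$, then $\|P_V(w-w_0)\|_Q\ge(L-L_1)\sqrt D$. For large $L$ we then accept with probability at most $e^{-C'D}$.

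In regression it remains to treat $\|w-w_0\|_n\le L\varepsilon_n$ and $|\tau-\tau_0|>L'\varepsilon_n$. The statistic $\|Y-w_0\|_n^2$ has mean $\tau^2+\|w-w_0\|_n^2$, and it deviates from this by $t\le1$ with probability at most $2e^{-cnt^2}$. This gives the required test for large $L'$. ∎

### 3.2. Proof of Theorem 2.1

#### 3.2.1. Construction of the kernel

We work in the convolution algebra of finite signed measures, with the total variation norm. The following lemma is proved in the Appendix.

**Lemma 3.3.** *For each $\nu>d$ there is a function $q_\nu\ge0$ supported in $[\eta/2,\eta]^d$ such that $q_\nu=G_\nu*\mu_\nu$ with $\mu_\nu$ invertible. If $d<\nu'\le\nu$ and $\Lambda\ge1$, then $\Lambda^dq_\nu(\Lambda\cdot)=q_{\nu'}*\mu$ with $\|\mu\|\le C_{\nu,\nu'}\Lambda^{\nu'}$.*

Fix an integer $R>2/\eta$ and put $\nu_i=d+\gamma+2+i/4$ for $i\ge0$. An integer $t\ge1$ has *type* $i$ if $t/2^i$ is an odd integer. For such $t$ and for $j$ in the block $I_t=\{4^t,\dots,2\cdot4^t\}$, define
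$$T_j=\exp\big(-L_i4^t-L_i4^{2^{i+1}}(j-4^t)\big),\qquad f_j=T_jR^{jd}q_{\nu_i}(R^j\cdot).$$
The constants $L_i\ge d\log R$ will be taken large. Let $p$ be the probability density proportional to
$$q_{\nu_0}+\sum_{t\ge1}\ \sum_{j\in I_t}\ \sum_{|k|_\infty\le R^{4^t-1}}f_j\big(\cdot-kR^{1-4^t}\big).$$

There are at most $R^{jd}$ copies of $f_j$, and $T_j\le e^{-L_ij}$. By Lemma 3.3, for large $L_i$ their sum is $q_{\nu_0}$ convolved with a measure of norm at most $4^{-j}$. Hence
$$p=G_{\nu_0}*\mu\quad\text{with $\mu$ invertible}.\tag{3.3}$$
In particular $p$ is Lipschitz and belongs to $C^\gamma$. It is clearly compactly supported.

Now take $\sigma=R^j$ with $j\in I_t$ and $t$ of type $i$. On $[-1,1]^d$, the function $p_\sigma$ depends only on the values of $p$ in the window $[-R^{-j},R^{-j}]^d$. There are three kinds of terms.

- The function $q_{\nu_0}$, all $f_{j'}$ with $j'<j$, and all copies with $k\ne0$ in blocks $t'\le t$ vanish on the window.
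- The remaining terms of block $t$ contribute a fixed multiple of $\sum_{l\ge0,\,j+l\in I_t}T_{j+l}R^{ld}q_{\nu_i}(R^l\cdot)$. Since $T_{j+l}\le e^{-L_il}T_j$, for large $L_i$ this sum equals $T_jq_{\nu_i}*(\delta_0+\mu')$ with $\|\mu'\|\le1/2$.
- A block $t'>t$ agrees on the window with its full periodic extension. After rescaling its period is $R^{j+1-4^{t'}}$, which divides $1/P$ for $P=R^{4^t}$.

Thus on $[-1,1]^d$,
$$p_\sigma=f+u,\qquad f=T_jG_{\nu_i}*\mu,\qquad\|\mu\|+\|\mu^{-1}\|\le C_i.\tag{3.4}$$
Here $f$ is supported in $[0,\eta]^d$, and $u$ has period $1/P$ in each coordinate.

#### 3.2.2. Choice of the hyperparameters

Let $N=n^{1/(2\alpha+d)}$, so that $D=N^d$. We choose $\sigma$ so that $p_\sigma=f+u$ on $[-1,1]^d$, where $f$ is supported in $[-\eta,\eta]^d$ and
$$\hat f(\xi)=T\hat G_\nu(\xi/\Lambda)\hat\mu(\xi),\qquad T(\Lambda/N)^\nu\asymp n^{-1/2}.\tag{3.5}$$
Moreover $\nu>\max(\alpha,d)$, $T\gtrsim N^{-d/2}$, $\Lambda\ge1$ and $\|\mu\|+\|\mu^{-1}\|\lesssim1$.

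If $\alpha\le\nu_0-d/2$, take $\sigma=\sigma_0n^{1/(2\nu_0)}/N\le\sigma_0$ for a small constant $\sigma_0$. Then (3.3) gives (3.5) with $T=1$, $\Lambda=1/\sigma$ and $u=0$. Choose any integer $m\in[4N,5N]$.

If $\alpha>\nu_0-d/2$, choose $i$ with $\alpha<\nu_i<\alpha+d/2$. In a block $t$ of type $i$, the numbers $\log(1/T_j)$ increase in steps depending only on $i$. They start at $L_i4^t$ and pass $L_i4^{t+2^{i+1}}$, where the next block of type $i$ starts. So for large $n$ there is a $j$, in a block of type $i$, with $T_j\asymp N^{\nu_i-\alpha-d/2}$. Take $\sigma=R^j$. Then (3.4) gives (3.5) with $\Lambda=1$.

Since $L_i4^t\le\log(1/T_j)\lesssim4^t$, we have $N^c\le P\le N$ and $\sigma\le N^2$. Choose a multiple $m\in[4N,5N]$ of $P$. Shifting the grid by $1/P$ shows that $u$ contributes nothing to $Ae_l$ unless $l\in P\mathbb Z^d$.

In this second case we also modify $w_0$ outside $\mathcal X$. Let $S$ be the average over translations by $P^{-1}\mathbb Z^d$. Fix a smooth 1-periodic $\chi_1$, supported in $(0,\eta)^d+\mathbb Z^d$, whose average over translations by $R^{-1}\mathbb Z^d$ is 1. Then $S\chi_1=1$. The function $w_0-\chi_1Sw_0$ agrees with $w_0$ on $\mathcal X$, has comparable Hölder norm, and is annihilated by $S$. We may therefore assume that the Fourier coefficients of $w_0$ vanish on $P\mathbb Z^d$.

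#### 3.2.3. Prior mass

Let $v$ be the trigonometric polynomial with $f*v=w_N$. The function $u$ contributes nothing to $Av$.

We use two standard Bernstein inequalities for the supremum norm. The multiplier $1/\hat G_\nu(\xi/\Lambda)$ has norm $O((1+y/\Lambda)^\nu)$ on functions with spectrum in $|\xi|\le y$. The multiplier $\hat G_\nu(\xi/\Lambda)$ has norm $O((\Lambda/y)^\nu)$ on functions with spectrum in $|\xi|\asymp y$. The first gives
$$\|v\|_\infty\lesssim T^{-1}\sum_{2^i\le N}2^{-i\alpha}(1+2^i/\Lambda)^\nu\lesssim T^{-1}+\sqrt nN^{-\alpha}\lesssim N^{d/2}.$$
The second, together with (3.1), gives
$$\|Av-w_N\|_{\mathcal X}\lesssim\sum_{k\ne0}T\Big(\frac\Lambda{m|k|}\Big)^\nu\|v\|_\infty\lesssim n^{-1/2}N^{d/2}=N^{-\alpha}.$$

By (3.1) and (3.5), $\|Ae_l\|_{\mathcal X}\lesssim n^{-1/2}(N/(1+|l|))^\nu$, except in the second case for $l\in P\mathbb Z^d$. For those $l$ we have $\|Ae_l\|_{\mathcal X}\le\|p_\sigma\|_\infty\lesssim1$, and they contribute $O((m/P)^d\log n)=O(N^d)$ to $\Gamma$. Therefore
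$$\Gamma\lesssim N^d+\sum_{l\in\mathcal L}\log\Big(1+C\Big(\frac N{1+|l|}\Big)^{2\nu}\Big)\lesssim N^d .$$

Since $p$ is Lipschitz, these bounds persist for bandwidths within $n^{-C}$ of $\sigma$, for a suitable $C$. As $c/N\le\sigma\le N^2$, the hyperprior gives these bandwidths and this $m$ mass at least $e^{-CN^d}$. Lemma 3.1 now yields condition (i) of Lemma 3.2.

For condition (ii) take $H_n=\{m\le C''N,\ \sigma\ge c'/N\}$. On this set $K$ has rank $O(D)$, so (3.2) is trivial. This proves Theorem 2.1. ∎

### 3.3. Proof of Theorem 2.4(i)

Fix $\beta$ with $\max(d,\alpha+d/2)<\beta<\nu$. By the definition of $\psi$, for each $c>0$,
$$\psi(u')\lesssim(u/u')^\beta\psi(u)\qquad(u'\ge u\ge c).\tag{3.6}$$
In particular $U_n\lesssim n^{1/(2\beta)}$. With $N=\varepsilon_n^{-1/\alpha}$ we have $D=\kappa_nN^d$ and $\sigma_n:=U_n/(2\pi N)\le n^{-c}$.

#### 3.3.1. Prior mass

Take $m=n^5$ and $\sigma\in[\sigma_n/2,\sigma_n]$. By (2.1) and the assumption on $r$, these pairs have mass at least $e^{-CD}$.

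Let $v$ solve $p_\sigma*v=w_N$. Distinguishing the cases $U_n2^i/N\le1$ and $U_n2^i/N>1$, and using (3.6), we get
$$\|v\|_2\lesssim\sum_{2^i\le N}\frac{2^{-i\alpha}}{\psi(U_n2^i/N)}\lesssim1+\sqrt n\sum_{2^i\le N}2^{-i\alpha}(2^i/N)^\beta\lesssim\sqrt D .$$
Since $\sigma m\gtrsim n^4$, we have $\sum_{k\ne0}\psi(\pi\sigma m|k|_\infty)\lesssim n^{-4d}$. Hence (3.1) gives
$$\|Av-w_0\|_{\mathcal X}\lesssim\varepsilon_n,\qquad\|v\|_2^2\lesssim D,\tag{3.7}$$
and also $\|Ae_l\|_{\mathcal X}\lesssim\psi(2\pi\sigma|l|)+n^{-4d}$. By monotonicity of $\psi$ and (3.6),
$$\Gamma\lesssim\log n+\sigma^{-d}\int\log\big(1+n\psi(|u|)^2\big)du\lesssim\sigma^{-d}U_n^d\kappa_n\lesssim D .$$
Lemma 3.1 gives condition (i) of Lemma 3.2.

#### 3.3.2. The eigenvalue condition

Put $J=D^{1/d}$ and $H_n=\{\sigma\ge c'/J\}$. By (2.1) this set has the required mass if $c'$ is small. Given $T$, let $B_1$ be a large constant. If $m\le B_1J$, then $K$ has rank at most $B_1^dD$ and (3.2) holds. Assume $m>B_1J$, and put $\Lambda=B_1J$.

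*Case $\sigma\Lambda\ge U_n$.* Split $p_\sigma=f'+f''$ according to the frequencies $|\xi|\le\Lambda$ and $|\xi|>\Lambda$. By (3.6), $|\hat f''(\xi)|\lesssim n^{-1/2}(\Lambda/|\xi|)^\beta$. By Parseval's identity, the part of $W^{m,\sigma}(x)$ coming from $f''$ has variance at most
$$m^{-d}\sum_{k\in\mathbb Z^d}f''(x-k/m)^2\le\int_{[-\pi m,\pi m]^d}\Big(\sum_{k}|\hat f''(\xi+2\pi mk)|\Big)^2d\xi\lesssim\frac{\Lambda^d}n .$$

Fix a smooth $\chi$ equal to 1 on $[0,1]^d$ and supported in $(-1,2)^d$. Expand $\chi f'(\cdot-y)$ in a Fourier series of period 3. Since $\|\hat f'\|_1\lesssim n$, the terms with frequency above $2\Lambda$ have a negligible sum, uniformly in $y$. So there is a space $V$ of dimension $O(\Lambda^d)$ with $\mathbb E\|(I-P_V)W^{m,\sigma}\|_Q^2\lesssim\Lambda^d$. This gives the conclusion of (3.2).

*Case $\sigma\Lambda<U_n$.* Now $\sigma\le n^{-c}$, and we show that $\lambda_{\lceil D\rceil}>T$. In regression let $Q'\le Q$ retain one design point from each occupied cube. In white noise let $Q'=Q$. Then $Q'(\mathcal X)\ge cn$. For trigonometric polynomials $f$ of degree at most $n^{1/d}$, the Marcinkiewicz–Zygmund inequality gives $\|f\|_{Q'}^2\lesssim n\|f\|_2^2$.

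On the polynomials of degree at most $J_0=B_0J$, the form $\|\cdot\|_{Q'}^2$ therefore has norm $O(n)$. Its trace is at least $cn$ times the dimension. For a suitable constant $B_0$, independent of $B_1$, it follows that $\|f\|_{Q'}^2\ge cn\|f\|_2^2$ on a subspace of dimension $\lceil D\rceil$.

For $f$ in this subspace, solve $p_\sigma*v=f$ and put $\psi_0=\psi(2\pi\sqrt d\,\sigma J_0)$. Then $\|f\|_2\gtrsim\psi_0\|v\|_2$. By (3.1), up to a negligible multiple of $\|v\|_2$, we have $Av=f+\sum_{k\ne0}e_{mk}f_k$. Here each $f_k$ has degree at most $J_0$, and by (3.6),
$$\|f_k\|_2\lesssim\psi(\pi\sigma m|k|_\infty)\|v\|_2\lesssim(B_1|k|)^{-\beta}\psi_0\|v\|_2 .$$
Also $\psi_0\gtrsim B_1^\beta\psi(\sigma\Lambda)\ge B_1^\beta n^{-1/2}$. For large $B_1$ we conclude that
$$\|Av\|_Q\ge\|Av\|_{Q'}\gtrsim\sqrt n\,\psi_0\|v\|_2\gtrsim B_1^\beta\|v\|_2 .$$
Thus $\lambda_{\lceil D\rceil}>T$ if $B_1$ is large enough, and Lemma 3.2 applies. ∎

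### 3.4. Proof of Theorem 2.6

It suffices to prove the assertions for $L=1$, with constants in the prior mass bound. Here $U_n\asymp\log^{1/\theta}n$. With $N=\varepsilon_n^{-1/\alpha}$ we have $D=N^d\log^\rho n$.

Let $c_j$ be the Fourier coefficients of $\chi W^{m,\sigma}$ for period 3, with $\chi$ as above. For all $m$ and all $\sigma\ge\sigma_*$, the standard deviation of $c_j$ is at most a constant times
$$\int|\hat\chi(2\pi j/3-\xi)|\,\psi(\sigma|\xi|)\,d\xi\lesssim\psi(\sigma_*|j|)+C_k(1+|j|)^{-k},$$
for every $k$. Put $\Lambda=C_2U_n/\sigma_*$, and suppose $n^c\le\Lambda\le n^{1/d}$. For large $C_2$, the standard deviations are bounded, and are at most $n^{-2}|j|^{-d-1}$ when $|j|>\Lambda$.

Apply Šidák's inequality to the real and imaginary parts of the $c_j$. Use the thresholds $n^{-2}$ for $|j|\le\Lambda$ and $n^{-1}|j|^{-d-1/2}$ otherwise. This gives
$$\mathbb P(\|W^{m,\sigma}\|_\infty\le C/n)\ge e^{-C\Lambda^d\log n}.$$
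For $\sigma_*=\sigma_n/2$ we have $\Lambda\asymp N$. The proof of (3.7) applies to the present $N$, and $\sigma_n^{-d}\log^rn\lesssim D$. The shift inequality used in Lemma 3.1 then gives the prior mass bound.

Next choose $\sigma_*^{-d}=C_3D/\log^rn$, with $C_3$ so large that $\mathbb P(\Sigma<\sigma_*)\le e^{-2CD}$. Let $B_n$ be the $C_4/n$-neighbourhood of the polynomials of period 3 with frequencies $|j|\le\Lambda$ and coefficients bounded by $n$. Gaussian tail bounds give $\mathbb P(W^{m,\sigma}\notin B_n)\le e^{-cn^2}$ for $\sigma\ge\sigma_*$. Finally, the entropy of $B_n$ is at most a constant times
$$\Lambda^d\log n\asymp D\log^{1+d/\theta-r}n\lesssim n\bar\varepsilon_n^2 .\qquad∎$$

## 4. Proofs of the lower bounds

In this section $\|\cdot\|$ is the norm of $L^2(\mathcal X)$, and $K$ is the covariance operator for this norm. We write
$$\operatorname{var}(\phi)=\langle K\phi,\phi\rangle=m^{-d}\sum_{k\in\{1,\dots,m\}^d}|S_\sigma\phi(k/m)|^2,\qquad S_\sigma\phi(y)=\int p(u)\phi(y+\sigma u)\,du .$$

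Fix $\ell>0$ and a smooth $\chi$, supported in the interior of $\mathcal X$, with $\sum_k\chi^2(\cdot+\ell k)=1$. Multiplication by $\chi$ embeds $L^2(\mathbb R^d/\ell\mathbb Z^d)$ isometrically in $L^2(\mathcal X)$. For $J$ a power of 2, let $\omega_{J,k}$, $k\le J^d$, be the periodized Meyer wavelets of one type at resolution $J$ [12]. They are orthonormal, also across different $J$. They have frequencies of order $J$ and satisfy $\sum_k|\omega_{J,k}|\lesssim J^{d/2}$.

Let $E_J$ be the span of the $\chi\omega_{J,k}$. For unit vectors $\phi\in E_J$ we have $|\hat\phi(\xi)|\le C_k(J+|\xi|)^{-k}$ for every $k$, outside an annulus $cJ\le|\xi|\le CJ$.

### 4.1. Necessary conditions for contraction

Call $(m,\sigma)$ *good* for $(n,\alpha,N)$, with constant $C$, if it satisfies:

**(G1)** $\log\det(I+nK)\le CnN^{-2\alpha}$.

**(G2)** For every dyadic $J\in[\log^2n,N/C]$, we have $n\operatorname{var}(\phi)\ge C^{-1}(N/J)^\alpha\|\phi\|^2$ on a subspace of $E_J$ of dimension $J^d/2$.

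Since $K$ has rank at most $m^d$, (G2) implies $m\gtrsim N$.

**Lemma 4.1.** *Let $\delta_n=L(n/\kappa_n)^{-\alpha/(2\alpha+d)}$, where $\kappa_n=O(\log n)$ is any positive nondecreasing sequence. Suppose that*
$$\liminf_n\inf_{w_0\in C_1^\alpha}\mathbb E\,\Pi(\|w-w_0\|\le\delta_n\mid Y)>0 .$$
*Then for all large dyadic $n$, the support of $(M,\Sigma)$ contains a good pair for $(n,\alpha,\delta_n^{-1/\alpha})$. The constant depends neither on $L$ nor on the hyperprior.*

*Proof.* Put $\varphi(\delta)=-\log\Pi(\|w-w_0\|\le\delta)$. By Jensen's inequality, the integrated likelihood ratio exceeds $e^{-n\delta^2-\varphi(\delta)}$ with probability at least $1-e^{-n\delta^2/8}$. Hence
$$\mathbb E\,\Pi(\|w-w_0\|\le\delta_n\mid Y)\le e^{-n\delta^2/8}+e^{n\delta^2+\varphi(\delta)-\varphi(\delta_n)}.$$
Taking $\delta=\delta_{n/2}$ gives $\varphi(\delta_n)\le\varphi(\delta_{n/2})+n\delta_{n/2}^2+O(1)$ for $n>n_0$. If $\|w_0\|\le\delta_{n_0}/2$, then $\varphi(\delta_{n_0})$ is bounded uniformly in $w_0$. Summing over dyadic sample sizes gives $\varphi(\delta_n)\le Cn\delta_n^2$ for large $n$, with $C=C(\alpha,d)$.

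So some pair in the support satisfies $\mathbb P(\|W^{m,\sigma}-w_0\|\le\delta_n)\ge e^{-Cn\delta_n^2}$. Computing $\mathbb Ee^{-n\|W^{m,\sigma}-w_0\|^2/2}$ and using Markov's inequality, we find
$$\log\det(I+nK)+\langle w_0,(K+1/n)^{-1}w_0\rangle\le Cn\delta_n^2 .\tag{4.1}$$
This gives (G1). To obtain (G2) we choose $w_0$ suitably.

For $J\le N$ and unit $\phi\in E_J$, the function $S_\sigma\phi(y)$ is bounded by $n^{O(1)}$ and is $n^{O(1)}$-Lipschitz in $(y,\sigma)$. It is also $O(\sigma^{-d})$. So the forms $\operatorname{var}$ on $E_J$, over all $(m,\sigma)$, have a $1/n$-net of size $n^{O(1)}$. For each net element let $V\subset E_J$ be spanned by the $J^d/2$ lowest eigenvectors.

Let $f_J=J^{-d/2}\sum_k\pm\chi\omega_{J,k}$ with random signs. By the Hanson–Wright inequality, $\|P_Vf_J\|^2\ge1/4$ except with probability $2e^{-cJ^d}$. We can therefore fix signs for which this holds for all net elements and all dyadic $J\in[\log^2n,N]$. Summing over these $J$, put
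$$w_0=c_0\delta_n\sum_J(N/J)^{\alpha/2}f_J .$$
The Hölder norm of $f_J$ is $O(J^\alpha)$, so $w_0\in C_1^\alpha$ for small $c_0$. Also $\|w_0\|\to0$.

Take a pair satisfying (4.1) and the net element nearest to it. Let $t$ be the largest eigenvalue of that element on $V$, and let $\phi=P_Vf_J/\|P_Vf_J\|$. By Cauchy–Schwarz and (4.1),
$$\tfrac14c_0^2\delta_n^2(N/J)^\alpha\le\langle w_0,\phi\rangle^2\le Cn\delta_n^2(t+2/n).$$
On the orthogonal complement of $V$ in $E_J$, we have $\operatorname{var}(\phi)\ge(t-1/n)\|\phi\|^2$. This proves (G2). ∎

Next we remove the grid. Suppose that $m\ge n^c$, that $\phi$ is supported in $\mathcal X$ with $\|\phi\|\le1$, and that $|\hat\phi(\xi)|\le C_k|\xi|^{-k}$ for $|\xi|\ge m$ and every $k$. Then for each fixed $\varrho>0$, up to errors that are negligible uniformly in $\sigma$,
$$\int_{[\varrho,1-\varrho]^d}|S_\sigma\phi|^2\le\operatorname{var}(\phi)\le\int_{[-\varrho,1+\varrho]^d}|S_\sigma\phi|^2 .\tag{4.2}$$
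Indeed, we may discard the frequencies of $\phi$ above $m$. The Fourier transform of $|S_\sigma\phi|^2$ is then bounded and supported in $|\xi|\le2m$. For a fixed smooth cutoff $\omega$, Poisson summation shows that the Riemann sum of $\omega|S_\sigma\phi|^2$ differs from its integral by $O(m^{-k})$ for every $k$. Suitable choices of $\omega$ give (4.2).

**Lemma 4.2.** *Let $(m,\sigma)$ be good, with $\sigma\le n^{-c_0}$ and $n^{c_0}\le N\le n^{1/d}$. Put $U=\sigma N$ and $F=|\hat p|^2$. For large $n$,*
$$\int_{|u|\le cU}\log(1+nF(u))\,du\le CnN^{-2\alpha-d}U^d .\tag{4.3}$$
*Moreover, for dyadic $J\in[n^{c_0/2},cN]$,*
$$\operatorname{vol}\{u:|u|\le C\sigma J,\ nF(u)\ge c(N/J)^\alpha\}\ge c(\sigma J)^d .\tag{4.4}$$

*Proof.* Since $\sigma\le n^{-c_0}$, the function $S_\sigma\phi$ has negligible tails away from $\mathcal X$. By (4.2), Plancherel's theorem and Parseval's identity, up to negligible errors and for every $\vartheta\in[0,1)^d$,
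$$\operatorname{var}(\phi)=(2\pi)^{-d}\int F(\sigma\xi)|\hat\phi(\xi)|^2d\xi=\sum_{j\in\mathbb Z^d}F(2\pi\sigma(j+\vartheta))\,|\hat\phi(2\pi(j+\vartheta))|^2 .$$

Fix a nonzero smooth $\chi_0$ with $0\le\chi_0\le1$, supported in so small a part of $\mathcal X$ that $\hat\chi_0\ne0$ on $[-\pi,\pi]^d$. Compress $K$ by the contraction $(c_j)_{|j|\le cN}\mapsto\sum_jc_j\chi_0e_j$. This does not increase $\det(I+nK)$. Applying Jensen's inequality to each eigenvector of the compression gives
$$\log\det(I+nK)+1\ge(2\pi)^{-d}\int\log(1+nF(\sigma\xi))\sum_{|j|\le cN}|\hat\chi_0(\xi-2\pi j)|^2d\xi .$$
The sum is bounded below for $|\xi|\le cN$, so (G1) gives (4.3).

For (4.4), fix $\vartheta$ and consider the points $\xi=2\pi(j+\vartheta)$ with $|\xi|\le CJ$ and $nF(\sigma\xi)\ge c(N/J)^\alpha$. If there were fewer than $J^d/2$ of them, some unit vector $\phi$ in the complexified subspace of (G2) would have $\hat\phi=0$ at all of them. The series for $\operatorname{var}(\phi)$ would then give $n\operatorname{var}(\phi)\le c(N/J)^\alpha+o(1)$. For small $c$ this contradicts (G2). Integrating the number of points over $\vartheta$ proves (4.4). ∎

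### 4.2. Proof of Theorem 2.4(ii)

Suppose the assertion fails for $L$. Lemma 4.1 gives good pairs with $nN^{-2\alpha-d}=L^{2+d/\alpha}\kappa_n$. All constants below are independent of $L$.

If $\sigma>N^{-1/2}$, the rapid decay of $\psi$ makes $\operatorname{var}$ negligible on $E_J$ for $J\asymp N$. This contradicts (G2), so Lemma 4.2 applies.

Use (4.4) with $N/J$ of the order of a sufficiently large constant. The set in (4.4) then lies in $\{u:n\psi(|u|)^2\ge1\}$, which is the ball of radius $U_n$. Hence $U\lesssim U_n$. After decreasing $c$, the ball in (4.3) has radius at most $U_n$. Since $\psi$ is decreasing, the average of $\log(1+nF)$ over this ball is at least $\kappa_n-C$. Thus
$$\kappa_n-C\le CL^{2+d/\alpha}\kappa_n .$$
As $\kappa_n\to\infty$, this is impossible for small $L$. ∎

### 4.3. Proof of Theorem 2.2

Suppose the assertion fails for every $\alpha$. By Lemma 4.1, for each $\alpha$ and all large dyadic $n$ there is a good pair with $N=n^{1/(2\alpha+d)}$.

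These pairs have bounded $\sigma$. This is clear if $\Sigma$ is bounded. If $p$ is smooth near 0, then for $\sigma$ above a fixed constant the functions $p_\sigma(\cdot-y)$, $y\in[0,1]^d$, have uniformly bounded derivatives of each order on $[0,1]^d$. Then $\operatorname{var}$ is negligible on $E_J$ for $J\asymp N$, contradicting (G2).

By countable subadditivity, every bounded interval contains a set $\mathcal A$ of values of $\alpha$, of positive outer measure, on which the constants and the threshold for $n$ are uniform.

#### 4.3.1. Some good bandwidth is polynomially small

Let $(m,\sigma)$ and $(m',\sigma')$ be good at the same $n$ for $\alpha,\alpha'\in\mathcal A$, with $N\ge N'$. We claim that, for a small fixed $\varrho$,
$$|\sigma'/\sigma-1|\le\varrho\quad\Longrightarrow\quad N\le CN'.\tag{4.5}$$

Take a dyadic $J$ of the order of a small multiple of $N'$, so that (4.2) applies to both grids. Put $q=\sigma'/\sigma$. For $\phi\in E_J$ and $t\in\{\pm4\varrho\}^d$, define $\phi_t=q^{-d/2}\phi((\cdot+t)/q)$. For small $\varrho$, each map $\phi\mapsto\phi_t$ is an isometry into $L^2(\mathcal X)$. Moreover,
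$$S_{\sigma'}\phi_t(y)=q^{-d/2}S_\sigma\phi((y+t)/q).$$
The cubes $[\varrho,1-\varrho]^d+t$ cover $q[-\varrho,1+\varrho]^d$. Hence (4.2) gives, up to a negligible error,
$$\operatorname{var}_{m,\sigma}(\phi)\le\sum_t\operatorname{var}_{m',\sigma'}(\phi_t).$$

It follows that the covariance operator for $(m',\sigma')$ has at least $2^{-d-1}J^d$ eigenvalues above $c(N/J)^\alpha/n$. Otherwise we could choose $\phi$ in the subspace of (G2) with all $\phi_t$ orthogonal to the corresponding eigenvectors, which is a contradiction. Now (G1) gives
$$J^d\log\big(1+c(N/J)^\alpha\big)\lesssim N'^d,$$
and this proves (4.5).

The set $\{\log N:\alpha\in\mathcal A\}$ has outer measure at least $c\log n$. So it contains $c'\log n$ points with mutual distances greater than $\log C$, for the constant $C$ in (4.5). The corresponding values of $\log\sigma$ are then separated by a fixed amount, and they are bounded above. Therefore, for each large dyadic $n$, some $\alpha\in\mathcal A$ has a good pair with $\sigma\le n^{-c_0}$.

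#### 4.3.2. Comparison of cutoff frequencies

Lemma 4.2 applies to these pairs, with $nN^{-2\alpha-d}=1$. Since $F(0)=1$, (4.3) forces $U\to\infty$.

Consider two such pairs, at sample sizes $n\le n'$, with cutoffs $U$ and $U'\le2U$. Apply (4.4) to the first, with $J$ of the order of a small multiple of $U'/\sigma$. This is allowed because $U'/\sigma\ge n^{c_0}$. The resulting set has volume at least $cU'^d$ and lies in the ball of (4.3) for the second pair. Hence
$$\frac{n'}n\Big(\frac U{U'}\Big)^\alpha\le C,\tag{4.6}$$
where $\alpha$ belongs to the first pair.

First take $\mathcal A\subset[1,2]$. By (4.6), $U$ at least doubles whenever $n$ is multiplied by a sufficiently large fixed power of 2. So $U\ge n^{c_1}$ for some $c_1>0$ and all large dyadic $n$.

Now take a second set $\mathcal A'\subset[1/c_1,1/c_1+1]$. Its pair at the same $n$ has $U'\le N'\le n^{c_1/2}$. Thus $U/U'\to\infty$, which contradicts (4.6) with $n'=n$. ∎

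## Appendix

*Proof of Lemma 3.3.* For $\Lambda\ge1$ write $G_\nu^\Lambda=\Lambda^dG_\nu(\Lambda\cdot)$. We use a device from [13, Chapter V]. We have
$$\frac{\hat G_\nu(\xi/\Lambda)}{\hat G_\nu(\xi)}=\Lambda^\nu\big(1-(1-\Lambda^{-2})\hat G_2(\xi/\Lambda)\big)^{\nu/2}.$$
The binomial coefficients $\binom{\nu/2}{j}$ are absolutely summable, and $G_2$ is a probability density. So this ratio is the Fourier transform of a measure of norm at most $C_\nu\Lambda^\nu$. The measure is a multiple of $\delta_0$ plus an integrable function, and its transform is at least 1. By Wiener's lemma it is invertible.

Let $0\le\chi\le1$ be smooth, equal to 1 near 0 and supported in $[-\eta/4,\eta/4]^d$. The derivatives of $G_\nu$ decay exponentially, so $(1-\chi)G_\nu^\Lambda\to0$ in the Schwartz space as $\Lambda\to\infty$. Therefore $\chi G_\nu^\Lambda=G_\nu^\Lambda*(\delta_0-e)$ with $\|e\|_1<1/2$ for some large $\Lambda$. A translate of this function serves as $q_\nu$.

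For the second assertion, write $G_\nu^\Lambda=G_{\nu'}^\Lambda*G_{\nu-\nu'}^\Lambda$, with $G_0=\delta_0$. Apply the first paragraph with $\nu'$ in place of $\nu$, use that dilation preserves the norm of $\mu_\nu$, and substitute $G_{\nu'}=q_{\nu'}*\mu_{\nu'}^{-1}$. ∎
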